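\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}
\title{The Erd\H{o}s--Lewin exceptions for $2$ and $5$\\ have polylogarithmic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that only $(\log X)^{O(1)}$ positive integers up to $X$ are not sums of numbers $5^a2^b$ in which no summand divides another. At least a constant times $(\log X)^3$ integers are exceptional, so the bound has the right shape. For every pair of coprime bases other than $\{2,3\}$ we also construct infinitely many pairwise coprime exceptions. This answers one question of Erd\H{o}s and Lewin for all pairs, and their density question for $\{2,5\}$. The upper bound comes from a structure theorem for the exceptions, proved using a measure with bounded density on $\R\times\Z_2$ and Furstenberg's theorem on closed sets invariant under two multiplications.
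\end{abstract}

\section{Introduction and main results}

Let $p,q\geq2$ be coprime integers. A positive integer is called \emph{representable} if it is a sum of numbers $p^aq^b$, with $a,b\in\Z_{\geq0}$, none of which divides another. For $\{p,q\}=\{2,3\}$ a short induction shows that every positive integer is representable. Erd\H{o}s and Lewin \cite{EL} proved that every other pair has infinitely many exceptions. They posed the following problem, which is Problem 1110 in \cite{Bloom}.

\begin{problem}
Let $\{p,q\}\neq\{2,3\}$. What can be said about the density of the non-representable integers? Are there infinitely many coprime non-representable integers?
\end{problem}

Coprimality matters because a single exception $n$ produces all the exceptions $p^aq^bn$. Indeed, the least exponent of $p$ in a representation occurs only once, so a representation of a multiple of $p$ can be divided by $p$. The same holds for $q$.

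The closest earlier work is that of Yu and Chen \cite{YC}; see also the summary in \cite{Bloom}. They showed that the representable integers have density zero for all pairs except $\{2,3\}$ and possibly
\[
\{2,5\},\quad\{2,7\},\quad\{2,9\},\quad\{3,4\},\quad\{3,5\}.
\]
They also answered the second question affirmatively except for $\{2,5\}$, $\{2,9\}$ and $\{3,5\}$. Finer questions for the bases $2,3$ are studied in \cite{BMS,YC,YZ}. Our first result treats the second question for all pairs by one construction.

\begin{theorem}
If $\{p,q\}\neq\{2,3\}$, there are infinitely many non-representable integers which are coprime to $pq$ and to each other.
\end{theorem}

Our main result concerns the first question. For the bases $2$ and $5$ the answer is the opposite of that in all the cases decided by Yu and Chen.

\begin{theorem}
Let $E(X)$ be the number of non-representable integers up to $X$ for the pair $\{2,5\}$. There is a constant $C$ such that, as $X\to\infty$,
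\[
(\log X)^3\ll E(X)\ll(\log X)^C.
\]
\end{theorem}

The exceptions behind the lower bound are $3,19,63,379,\ldots$; they have the form $(5^K+2^M)/3$. The upper bound holds because every exception has a similar form.

\begin{theorem}
There are positive integers $d$ and $C$ such that every $n$ which is non-representable for the pair $\{2,5\}$ satisfies
\[
dn=\sum_{i=1}^r c_i5^{a_i}2^{b_i},\qquad r\leq C,\quad |c_i|\leq C,\quad n/C\leq5^{a_i}2^{b_i}\leq n,
\]
for some $c_i\in\Z$ and $a_i,b_i\in\Z_{\geq0}$.
\end{theorem}

There are $O((\log X)^2)$ numbers $5^a2^b$ up to $X$, so Theorem~3 implies the upper bound in Theorem~2.

\begin{remark}
We have an unverified recollection of informal announcements of two related statements: an affirmative answer to the second question for the three remaining pairs, and positive lower density of the representable integers for $\{2,5\}$. We claim no priority for these. The main contribution of this paper is Theorem~3, with the upper bound in Theorem~2.
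\end{remark}

The one deep result used in the proofs is Furstenberg's theorem \cite{F}: \emph{a closed proper subset of $\R/\Z$ which is mapped into itself by multiplication by $2$ and by $5$ is a finite set of rational points.} Several other devices have precedents. The independence of digits in Section~3 is analogous to that found by Terras \cite{T} for the $3x+1$ map. In Section~4 we replace dense sets of integers by a measure dominated by Haar measure, as Kalmynin \cite{K} does for orbits of affine semigroups. Our measure lives on $\R\times\Z_2$, a space familiar from rational self-affine tiles \cite{ST}.

Section~2 contains the proofs of Theorem~1 and of the lower bound. Sections~3--5 show that, with a power saving, most integers have representations with small exponents. In Section~6 we use these representations as building blocks for an individual integer and prove Theorem~3. Section~7 records what remains open.

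\section{Barriers}

The partial sums of a representation of $n$ must pass every point of $(0,n)$. For some $n$ there is a point which cannot be passed.

\begin{lemma}
Let $d$ be a positive integer outside $p\Z_{\geq0}+q\Z_{\geq0}$. Suppose that $dn=Ap^K+Bq^M$ with positive integers $n,A,B,K,M$, and that $n<\min(p^K,q^M)$. Then $n$ is not representable.
\end{lemma}
\begin{proof}
Suppose that $n=t_1+\dots+t_r$, where $t_i=p^{a_i}q^{b_i}$, the $a_i$ strictly increase and the $b_i$ strictly decrease. All $a_i<K$ and all $b_i<M$. Since $0<Bq^M<dn$, there is an $i$ for which both
\[
\alpha=Bq^M-d\sum_{j<i}t_j\qquad\text{and}\qquad\beta=Ap^K-d\sum_{j>i}t_j
\]
are non-negative. We have $q^{b_i+1}\mid\alpha$, $p^{a_i+1}\mid\beta$ and $\alpha+\beta=dt_i$. Hence $qt_i\mid\alpha$ and $pt_i\mid\beta$. Division by $t_i$ gives $d\in p\Z_{\geq0}+q\Z_{\geq0}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
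Name the bases so that $p$ is odd. The Frobenius number $d=pq-p-q$ is coprime to $pq$ and lies outside $p\Z_{\geq0}+q\Z_{\geq0}$. Put $B=d-q=(p-2)(q-1)-2$, which is positive because $\{p,q\}\neq\{2,3\}$.

Let $D\geq1$ be coprime to $pq$. Since $\log p/\log q$ is irrational, we can let $K,M\to\infty$ so that $p^K/q^M\to1$ and both $K$ and $M+1$ are divisible by $\varphi(dD)$. Then
\[
q(p^K+Bq^M)\equiv q+B=d\pmod{dD}.
\]
Thus $n=(p^K+Bq^M)/d$ is an integer and $qn\equiv1\pmod D$. It is also coprime to $pq$, since $B\equiv-2q\pmod p$. Both $n/p^K$ and $n/q^M$ tend to $(1+B)/d<1$, so Lemma~1 eventually applies. Taking $D$ to be the product of the integers already constructed, we continue indefinitely.
\end{proof}

From now on $\{p,q\}=\{2,5\}$. For each $K\geq1$ there is an $M$ with $K+M$ odd and $1/2<2^M/5^K<2$. The integer $n_K=(5^K+2^M)/3$ is coprime to $10$, lies in $(5^K/2,5^K)$, and is non-representable by Lemma~1. Counting the distinct numbers $5^a2^bn_K$ gives $E(X)\gg(\log X)^3$.

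\section{Digit systems}

An \emph{antichain} is a finite subset of $\Z^2$ whose elements are pairwise incomparable in the coordinatewise order. For $k,l\in[0,\infty]$, let $\A(k,l)$ be the set of sums $\sum5^a2^b$ over antichains in $[0,k)\times[0,l)$, including the empty sum. Placing one antichain beside another gives, for integers $k,l'\geq0$,
\begin{equation}\label{glue}
2^{l'}\A(k,l)+5^k\A(k',l')\subset\A(k+k',l+l').
\end{equation}
The set $\A(l,l)$ meets every class modulo $2^l$, since the subset sums of $\{5^{l-1-b}2^b:0\leq b<l\}$ are distinct modulo $2^l$. We write $\tau=\log_25=2.3219\ldots$.

\begin{definition}
Let $\{u,v\}=\{2,5\}$ and $U=u^h$, where $h\geq1$. A $u$-adic digit system assigns to each residue $r$ modulo $U$ a cost $g(r)\in\Z_{\geq0}$ and a digit $D(r)\in r+U\Z_u$. The digit is a sum of numbers $u^av^b$ over an antichain in $[0,h)\times[-g(r),0)$. The system is efficient if its mean cost is less than $\log_vU$.
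\end{definition}

For an efficient system we fix $\sigma$ strictly between the mean cost and $\log_vU$. The \emph{basic system} has $U=5$ and digits $0,2^{-1},2^{-2},2^{-3},2^{-4}$, of costs $0,1,2,3,4$. Its mean cost is $2<\tau$, and we take $\sigma=2.1$.

An efficient system gives the following algorithm. Let $y\in\Z_u$ and let $\lambda_0,\lambda_1,\ldots$ be real numbers, where $\lambda_i$ may depend on $y\bmod U^i$. Start with $S_0=0$, $e_0=\lfloor\lambda_0\rfloor$, and put
\begin{gather*}
r_i=v^{-e_i}U^{-i}(y-S_i)\bmod U,\qquad g_i=g(r_i),\\
S_{i+1}=S_i+U^iv^{e_i}D(r_i),\qquad e_{i+1}=\min(e_i-g_i,\lfloor\lambda_{i+1}\rfloor).
\end{gather*}
Step $i$ uses exponents of $v$ in $[e_{i+1},e_i)$. Hence $S_t$ is a sum over an antichain, and $S_t\equiv y\pmod{U^t}$. Both $S_i$ and $e_i$ depend only on $y\bmod U^i$. For Haar-random $y$, the residue $r_i$ is therefore uniform conditionally on $y\bmod U^i$.

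The \emph{$H$-run of length $t$} is this algorithm with $\lambda_i=\sigma(t-i)+H+1$. It \emph{succeeds} if $e_t\geq0$. In that case all exponents in $S_t$ are non-negative and those of $v$ are less than $\sigma t+H+1$. Since $v^\sigma<U$, summing a geometric series gives
\begin{equation}\label{size}
0\leq S_t\leq C_HU^t.
\end{equation}

\begin{lemma}
For an efficient system there is $\vartheta\in(0,1)$ with the following properties.
\begin{itemize}
\item[a)] If $\lambda_i=\lambda_0-\sigma i$, then $\mathbb P(e_i<\lambda_i-H-1)\leq\vartheta^H/(1-\vartheta)$ for all $i,H\geq0$.
\item[b)] Let $H$ be large. Suppose that the lengths $t_1<\dots<t_J$ have gaps at least $H$ and that $\xi_1,\ldots,\xi_J\in\Z_u^*$. The probability that, for every $j$, the $H$-run of length $t_j$ for $\xi_jy$ fails is at most $\vartheta^{HJ/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $e_i=\min_{0\leq w\leq i}(\lfloor\lambda_{i-w}\rfloor-g_{i-w}-\dots-g_{i-1})$. So the event in a) implies that
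\begin{equation}\label{witness}
g_{i-w}+\dots+g_{i-1}>\sigma w+H
\end{equation}
for some $1\leq w\leq i$. For small $s>0$ we have $\mathbb E\exp(s(g-\sigma))<1$. By Markov's inequality, the probability of \eqref{witness}, conditionally on $y\bmod U^{i-w}$, is at most $\vartheta^{w+H}$ for a fixed $\vartheta<1$. Summing over $w$ proves a).

For b) use induction on $J$. Failure of the last run implies \eqref{witness} for that run, with $i=t_J$ and some $w$. The runs with $t_j\leq t_J-w$ depend only on $y\bmod U^{t_J-w}$, and there are at least $J-1-w/H$ of them. The required probability is thus at most
\[
\sum_{w\geq1}\vartheta^{w+H}\vartheta^{(HJ-H-w)/2}
=\vartheta^{HJ/2}\sum_{w\geq1}\vartheta^{(H+w)/2}\leq\vartheta^{HJ/2}.\qedhere
\]
\end{proof}

The algorithm can also approximate a prescribed real number.

\begin{lemma}
For every $\gamma\in(0,1]$ there is $\eta\in(0,1)$ such that the following holds as $t\to\infty$, uniformly in real $w>0$. For all but $o(5^t)$ residues $y$ modulo $5^t$ there is a sum $s=\sum5^a2^b$ over an antichain with
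\[
s\equiv y\pmod{5^t},\qquad0\leq w-s\leq5^{-\eta t}w,
\]
whose summands satisfy $0\leq a<t$ and $2^{-4t-1}\gamma w\leq2^b\leq\gamma w$.
\end{lemma}
\begin{proof}
Use the basic system, define $\lambda_i$ by $5^i2^{\lambda_i}=\gamma(w-S_i)$, and take $s=S_t$. Step $i$ adds at most $(w-S_i)/2$. Hence $w-S_i$ stays positive and $\tau\leq\lambda_i-\lambda_{i+1}\leq\tau+1$. It follows that $e_i-e_{i+1}\leq4$, which gives the bounds on $2^b$.

Let $\chi_i$ be the indicator of $e_i=\lfloor\lambda_i\rfloor$, and let $Z=\sum_{i<t}\chi_i$. If $\chi_{i+1}=0$, then $e_i-e_{i+1}=g_i$. Since $\chi_0=1$,
\[
\tau t-1\leq e_0-e_t\leq\sum_{i<t}g_i+4Z.
\]
With probability $1-o(1)$ we have $\sum_{i<t}g_i\leq2.1t$, and so $Z\geq t/20$. The variables $\chi_i(1_{g_i\neq0}-4/5)$ are orthogonal and bounded. By Chebyshev's inequality, with probability $1-o(1)$ at least $t/30$ steps have $\chi_i=1$ and $g_i\neq0$. Each such step adds at least $\gamma(w-S_i)/32$. Therefore $w-S_t\leq(1-\gamma/32)^{t/30}w$.
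\end{proof}

\section{From a measure to most integers}

We first construct progressions which absorb bounded errors.

\begin{lemma}
For all positive integers $C,t$ there are integers $k_1\geq t$ and $l_1$ such that every class modulo $5^{k_1}$ not divisible by $5^t$ contains an integer $s$ with
\[
s+c5^{k_1}\in\A(k_1,l_1)\qquad(c=0,\ldots,C-1).
\]
\end{lemma}
\begin{proof}
The sets $5^{-k}\A(k,l)$ increase with the integers $k$ and $l$. Let $\Omega\subset\Z[1/5]$ be their union. By \eqref{glue}, it is preserved by all the maps
\[
x\longmapsto(2^lx+s)/5^k,\qquad s\in\A(k,l).
\]

We claim that $\Omega-\Omega=\Z[1/5]$. This difference set contains $0$ and $\pm1$, because $1=32/25-(2+5)/25$. For an integer $f$ with $|f|\geq2$, write $5f=8f'+e$ with $|e|\leq4$. Then $|f'|<|f|$, and $e$ is a difference of two elements of $\A(1,3)=\{0,1,2,4\}$. By induction $f\in\Omega-\Omega$. As $\Omega/5\subset\Omega$, the claim follows.

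Next we show by induction on $r$ that $\Omega$ contains a translate of every set $\{f_1,\ldots,f_r\}\subset\Z[1/5]$. The case $r=1$ is trivial. For $r\geq2$, the claim allows us to translate the set so that $f_i=s_i/5^k$ for $i=1,2$, where $s_1,s_2\in\A(k,l)$ and $k\geq l$. For $i\geq3$ choose $s_i\in\A(k,l)$ congruent to $5^kf_i$ modulo $2^l$. The numbers $f_i'=(5^kf_i-s_i)/2^l$ lie in $\Z[1/5]$, and $f_1'=f_2'=0$. By induction there is $x$ with all $x+f_i'\in\Omega$. Then
\[
2^l5^{-k}x+f_i=(2^l(x+f_i')+s_i)/5^k\in\Omega\qquad(1\leq i\leq r).
\]

In particular, there are $k_0,l_0,s_0$ with $s_0+c5^{k_0}\in\A(k_0,l_0)$ for $0\leq c<C$. Put $k_1=k_0+t$ and $l_1=l_0+5^{k_1}$. Since $2$ is a primitive root modulo every power of $5$, the numbers $s=5^a2^b+5^ts_0$ with $0\leq a<t$ and $l_0\leq b<l_1$ meet all the required classes. They have the stated property by \eqref{glue}.
\end{proof}

Embed $\Z[1/5]$ diagonally in $\R\times\Z_2$, and let $\mu$ be the product of Lebesgue measure and Haar probability measure.

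\begin{definition}
A box is a set $B=[\alpha,\beta)\times(\xi+2^m\Z_2)\subset\R\times\Z_2$ with $0\leq\alpha<\beta$. It is $\varepsilon$-good if, for all large $K$, at most $\varepsilon\mu(B)5^K$ integers $N$ with $5^{-K}N\in B$ lie outside $\A(K,2.2K)$.
\end{definition}

\begin{lemma}
For every $\varepsilon>0$, each of the sets $\R\times(\pm1+4\Z_2)$ contains an $\varepsilon$-good box.
\end{lemma}
\begin{proof}
If $B$ is $\varepsilon$-good, so is $(1+2^jB)/5$ for $j=1,2$. Indeed, this box has measure $\mu(B)/5$, and we may replace $N,K$ by $5^K+2^jN,K+1$. Applying this first with $j=1$ and then with $j=1$ or $2$ reaches both odd classes modulo $4$. It therefore suffices to find one $4\varepsilon$-good box.

By Lemma~2 we can fix $H_0$ so that the basic $H_0$-run of any length $K$ succeeds with probability at least $1/2$. For each successful residue modulo $5^K$, place mass $5^{-K}$ at $5^{-K}S_K$. The resulting measure $\nu_K$ has mass in $[1/2,1]$. By \eqref{size}, its support lies in a fixed compact set. Different residues give different integers $S_K$, so
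\[
\nu_K\leq5^{-K}\sum_{N\in\Z}\delta_{5^{-K}N}.
\]
The right-hand side tends vaguely to $\mu$. Thus a subsequence of $\nu_K$ converges weakly to a non-zero measure $\nu=f\mu$ with $0\leq f\leq1$. Choose $f_0>0$ with $\mu\{f>f_0\}>0$. Covering this set by disjoint boxes of almost the same total measure, we find a box $B$ with
\[
\mu(B\cap\{f\leq f_0\})\leq\varepsilon\mu(B).
\]

Fix an integer $H\geq0$ with $\vartheta^H/(1-\vartheta)\leq\varepsilon f_0\mu(B)$. For large $k$ put $l=\lfloor\sigma k\rfloor-H$. The cells
\[
\Delta_n=5^{-k}n+[0,2^l5^{-k})\times2^l\Z_2\qquad(n\in\Z)
\]
have measure $5^{-k}$ and partition $\R\times\Z_2$.

Consider a successful run of length $K\geq k$ with $e_{K-k}\geq l$. Its summands $5^a2^b$ with $b<l$ have $a\geq K-k$, so their sum lies in $5^{K-k}\A(k,l)$. Every other summand has $l\leq b<\sigma(K-a)+H_0+1$, and hence $K-a\geq k-O(1)$. The sum of these summands, divided by $5^K$, lies in $2^l\Z_2$ and has real size
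\[
\ll\sum_{j\geq k-O(1)}(2^\sigma/5)^j\ll2^l5^{-k}.
\]
So there is an integer $C$, independent of $k$ and $K$, such that $5^{-K}S_K$ lies in
\[
F_k=\bigcup_{n\in\mathcal B_k}\overline{\Delta_n},\qquad\mathcal B_k=\A(k,l)+2^l\{0,\ldots,C-1\}.
\]
By Lemma~2a), the complement of $F_k$ has $\nu_K$-measure at most $\varepsilon f_0\mu(B)$. This complement is open, so the same bound holds for $\nu$. Consequently
\begin{equation}\label{cover}
\mu(B\setminus F_k)\leq2\varepsilon\mu(B)\qquad\text{for all large }k.
\end{equation}

Apply Lemma~4 with this $C$ and with $5^{-t}\leq\varepsilon$, and now put $K=k+k_1$. Let $5^{-K}N\in B$ and $5^t\nmid N$. Take the integer $s$ supplied by that lemma for the class $2^{-l}N$, and set $n=(N-2^ls)/5^{k_1}$. If $n\in\mathcal B_k$, say $n=s'+2^lc$, then
\[
N=2^l(s+c5^{k_1})+5^{k_1}s'\in\A(K,l+l_1)\subset\A(K,2.2K)
\]
for large $K$. Otherwise $\Delta_n$ meets $F_k$ in a null set. This cell lies in the set obtained by enlarging the real side of $B$ by $O(2^l5^{-k})=o(1)$. On each class modulo $5^{k_1}$ the map $N\mapsto n$ is injective. By \eqref{cover}, the second alternative occurs for at most $(2\varepsilon+o(1))\mu(B)5^K$ integers $N$. The multiples of $5^t$ contribute at most $(\varepsilon+o(1))\mu(B)5^K$ more.
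\end{proof}

We now use Lemma~3 to move a typical integer into a good box.

\begin{lemma}
For every $\gamma\in(0,1]$ there is $\kappa\in(0,1)$ such that all but $o(X)$ positive integers up to $X$ have a representation whose summands $5^a2^b$ satisfy $5^a\leq X^\kappa$ and $2^b\leq\gamma X$.
\end{lemma}
\begin{proof}
Take $\eta$ from Lemma~3 and put $\kappa=1-\eta/80$. After removing powers of $2$ and splitting dyadically, it suffices to consider $n\in(X/2,X]$ in a fixed odd class modulo $4$. Fix an $\varepsilon$-good box $B=[\alpha,\beta)\times(\xi+2^m\Z_2)$ over that class.

Let $c\equiv\xi\pmod4$ be a residue modulo $2^m$. The powers of $5$ cover all classes modulo $2^m$ that are $1$ modulo $4$. So we can choose $M$ with $5^M\xi\equiv c\pmod{2^m}$ and $X^\kappa\ll5^M\leq X^\kappa$. Put
\[
t=\lfloor\tfrac1{40}\log_5X\rfloor,\qquad K=M-t,\qquad Y=(\beta-\alpha)5^M.
\]
Consider the integers $n\equiv c\pmod{2^m}$ in $[x,x+Y)$, where $X/2\leq x\leq X$. Apply Lemma~3 with $w=x-\alpha5^M$, and let $s_y$ be the sum it gives for the residue $y$. We have $w-s_y\ll X^{1-\eta/40}=o(Y)$. Every exponent of $2$ in $s_y$ is at least
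\[
(\tau-0.1)\log_5X-O(1)\geq\max(m,\lceil2.2K\rceil).
\]
Also $5^t=o(Y)$. Hence, for all but $o(Y)$ of our integers $n$, the sum $s_y$ with $y=n\bmod5^t$ exists and $N=(n-s_y)/5^t$ satisfies $5^{-K}N\in B$.

If $N\in\A(K,2.2K)$, then $n=s_y+5^tN$ gives a representation of the required kind. For each $y$ this fails at most $\varepsilon\mu(B)5^K$ times. Thus the class $c$ contains at most $\varepsilon2^{-m}Y+o(Y)$ failures in $[x,x+Y)$. Summing over classes and intervals gives at most $\varepsilon X+o(X)$ failures, and $\varepsilon$ is arbitrary.
\end{proof}

\section{A power saving}

Lemma~6 restores the symmetry between the two bases.

\begin{lemma}
There is an efficient $2$-adic digit system.
\end{lemma}
\begin{proof}
Let $U=2^h$ be large, and apply Lemma~6 with $\gamma=1$ and $X=U-1$. All but $o(U)$ residues modulo $U$ have a digit in $5^{-g}\A(g,h)$, of cost $g=\lfloor\kappa\log_5U\rfloor+1$. For the others take a digit in $5^{-h}\A(h,h)$, of cost $h$. The mean cost is at most $\kappa\log_5U+o(h)<\log_5U$.
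\end{proof}

We can now build a representation from both ends. There are logarithmically many places at which to try joining the two parts.

\begin{lemma}
There is $\delta\in(0,1/2)$ such that all but $O(X^{1-\delta})$ positive integers up to $X$ have a representation whose summands $5^a2^b$ satisfy $5^a,2^b<X^{1-\delta}$.
\end{lemma}
\begin{proof}
By dyadic summation it suffices to consider $n\in(X/2,X]$. We use the basic system and the system of Lemma~7, whose modulus we denote by $2^h$. Fix $H$ so that Lemma~2b) gives the bound $64^{-J}$ for both. Let $C\geq1$ be a constant valid for both in \eqref{size}.

Put $Y=2^{h+2}C5^k$, and let $\mathcal E$ be the set of integers in $[0,Y]$ outside $\A(k,\tau k-h)$. By Lemma~6 with $\gamma=2^{-2h-3}/C$, we can fix an integer $k\geq h(H+1)$ such that $\#\mathcal E\leq5^k/64$. Let $a_j=jk$, and let $b_j$ be the largest multiple of $h$ with $5^{a_j}2^{b_j}\leq X/(4C)$. Then $b_j-b_{j+1}>\tau k-h$. We use the $J\gg\log X$ indices $j$ with $X^{1/3}\leq5^{a_j}\leq X^{2/3}$.

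Let $s_j$ be the result of the $5$-adic $H$-run of length $a_j$ for $2^{-b_j}n$. Let $s_j'$ be the result of the $2$-adic $H$-run of length $b_{j+1}/h$ for $5^{-a_{j+1}}n$. If both runs succeed, then
\begin{equation}\label{three}
n=2^{b_j}s_j+5^{a_j}2^{b_{j+1}}N_j+5^{a_{j+1}}s_j'
\end{equation}
for an integer $N_j$. The two outer terms lie in $[0,X/4]$, so $0\leq N_j\leq Y$. If $N_j\notin\mathcal E$, then \eqref{three} is a representation by \eqref{glue}.

The powers of $2$ in this representation are $\ll2^{b_j+\sigma a_j}\ll X(2^\sigma/5)^{a_j}$. The powers of $5$ are similarly $\ll X(5^{\sigma'/h}/2)^{b_{j+1}}$, where $\sigma'<h\log_52$ is the parameter of the $2$-adic system. Since $a_j,b_{j+1}\gg\log X$, both bounds save a fixed power of $X$.

If no index gives such a representation, then one of the following events occurs for at least $J/3$ indices $j$: the first run fails; the second run fails; or
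\[
2^{-b_{j+1}}5^{-a_j}(n-2^{b_j}s_j)\in\mathcal E+5^k\Z_5.
\]
The third event depends only on $n\bmod5^{a_{j+1}}$. For Haar-random $n$, its probability conditionally on $n\bmod5^{a_j}$ is at most $1/64$. Together with Lemma~2b), this shows that an event of a fixed type occurs at $r$ prescribed indices with probability at most $64^{-r}$. Each such intersection is periodic with period at most $X$. The number of integers $n\leq X$ involved is therefore at most
\[
3\cdot2^J\cdot64^{-J/3}\cdot2X=6\cdot2^{-J}X.\qedhere
\]
\end{proof}

\section{The structure of the exceptions}

Fix an integer $n$. Constants in this section do not depend on $n$. We follow all the possible partial sums of a representation of $n$ at once.

\begin{definition}
A position is a pair $z=(a,b)\in\Z_{\geq0}^2$, and its mesh is $|z|=5^a2^b$. Put
\[
\Gamma_z=\{s\in\Z:5^a\mid n-s,\ 2^b\mid s\},\qquad R_z=\Gamma_z\cap2^b\A(a,\infty).
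\]
For a bounded interval $I$, of length $|I|$, put $m_z(I)=|z|\cdot\#(R_z\cap I)$.
\end{definition}

The set $\Gamma_z$ is an arithmetic progression with difference $|z|$. For $z=(a,b+l)$ and $z'=(a+k,b)$, inclusion \eqref{glue} gives
\begin{equation}\label{edge}
s\in R_z,\quad s'\in\Gamma_{z'},\quad s'-s\in5^a2^b\A(k,l)\quad\Longrightarrow\quad s'\in R_{z'}.
\end{equation}
Our first step is to carry the mass $m_z(I)$ over any long distance with a small total loss.

\begin{lemma}
For every $\varepsilon>0$ there is an integer $W(\varepsilon)\geq10$ with the following property. Let $z=(a,b)$ and $z'=(a',b')$ have meshes at most $|I|/W(\varepsilon)$, whose ratio lies in $[2^{-\Delta},2^\Delta]$. If $a'-a$ is large enough in terms of $\varepsilon$ and $\Delta$, then
\[
m_{z'}(I)\geq m_z(I)-\varepsilon|I|.
\]
\end{lemma}
\begin{proof}
First consider one step, from $z=(a,b+l)$ to $z'=(a+k,b)$. Write $P=5^k$, $Q=2^l$ and $\omega=5^a2^b$. Suppose that $k$ is large, $2^{-5}\leq P/Q\leq2^5$ and $|I|\geq P|z|=PQ\omega$. Let $Y=P^{1+\delta}$. Since $Y^{1-\delta}<\min(P,Q)$, Lemma~8 shows that $O(YP^{-\delta})$ integers in $[0,Y]$ lie outside $\A(k,l)$.

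Count the pairs $s\in R_z\cap I$, $s'\in\Gamma_{z'}\cap I$ with $(s'-s)/\omega\in[0,Y]$. All but at most $Y/Q+1$ of the points $s$ belong to at least $Y/P-1$ pairs. Each $s'$ belongs to at most $Y/Q+1$ pairs. A prescribed value of the integer $(s'-s)/\omega$ determines $s$ modulo $PQ\omega$, so it occurs at most $2|I|/(PQ\omega)$ times. Discarding the values outside $\A(k,l)$, using \eqref{edge} and multiplying by $PQ\omega/Y$, we get
\[
(1+Q/Y)\,m_{z'}(I)\geq(1-P/Y)\bigl(m_z(I)-(Y+Q)\omega\bigr)-O(P^{-\delta}|I|).
\]
Both masses are at most $2|I|$, and $Y\omega\ll P^{\delta-1}|I|$. Hence
\begin{equation}\label{step}
m_{z'}(I)\geq m_z(I)-O(5^{-\delta k}|I|).
\end{equation}

Now let $z,z'$ be as in the lemma. We join them by steps which grow longer, on finer meshes, towards the middle. Fix a large integer $k_*$ and put $W(\varepsilon)=8^{k_*+1}$. For an integer $r\geq\max(\Delta,2k_*+1)$ let $h_i=\min(i,r-i)$, and allow step lengths
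\[
k_i\in\{k_*+h_i,\ k_*+h_i+1\}\qquad(0\leq i<r).
\]
Their sum can be any integer in $[\Sigma_r,\Sigma_r+r]$, where $\Sigma_r=rk_*+\lfloor r^2/4\rfloor$. Since $\Sigma_{r+1}-\Sigma_r\leq r$, we can arrange that $\sum k_i=a'-a$.

Let $z_0=z,z_1,\ldots,z_r=z'$ have first coordinates increasing by these steps. Write $D_i=\log_2(|I|/|z_i|)$, and choose the intermediate second coordinates so that
\[
0\leq D_i-3h_i-(1-i/r)D_0-(i/r)D_r<1.
\]
Then $|D_{i+1}-D_i|\leq5$ and $D_i\geq3k_i$. The second coordinates decrease, so they are non-negative, and \eqref{step} applies at every step. The total loss is $\ll|I|\sum_i5^{-\delta k_i}\ll5^{-\delta k_*}|I|$. This is at most $\varepsilon|I|$ for a suitable $k_*=k_*(\varepsilon)$.
\end{proof}

Put $W=W(1/10)$. Fix a large $k$, and choose $l$ so that $P=5^k$ and $Q=2^l$ satisfy $P\leq Q<2P$. By Lemma~8 with $X=(6W+1)P$, there is an integer $N\in[1,P]$ such that
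\begin{equation}\label{grid}
N+Qc+Pc'\in\A(k,l)\qquad(c,c'=0,\ldots,2W).
\end{equation}
For a real number $x$ and a position $z$ define
\[
\theta_z(x)=(s-x)/|z|\in\R/\Z,\qquad s\in\Gamma_z.
\]
This does not depend on $s$, and $\theta_{z-(i,j)}(x)=5^i2^j\theta_z(x)$ whenever $i,j\geq0$ and $z-(i,j)$ is a position. We write $\|\cdot\|$ for the distance to the nearest integer.

The next lemma is a counterpart to Lemma~1. Partial sums can pass $x$ unless $\theta_z(x)$ is close to a rational with a fixed denominator.

\begin{lemma}
There are positive integers $d,J$ with the following property. Suppose that both coordinates of $z$ are at least $J$ and that $\|d\theta_z(x)\|\geq1/20$. Then there are positions $z^-,z^+\in z-[0,J]^2$ with $|z^+|\leq|z^-|$ such that, for $\rho=W|z^-|$,
\[
m_{z^-}((x-\rho,x])>0\quad\Longrightarrow\quad m_{z^+}((x,x+\rho])\geq0.9\rho.
\]
\end{lemma}
\begin{proof}
Choose an integer $t$ with $t\equiv0\pmod Q$ and $t\equiv N\pmod P$. Let $V\subset\R/\Z$ be the open arc $\{(t-\xi)/(PQ):0<\xi<1\}$. The set of $\theta$ such that $5^i2^j\theta\notin V$ for all $i,j\geq0$ is closed, proper and invariant. By Furstenberg's theorem it is annihilated by some $d\geq1$. By compactness, every $\theta$ with $\|d\theta\|\geq1/20$ has $5^i2^j\theta\in V$ for some bounded $i,j$.

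For a suitable $J$ we thus obtain $z^-=(a,b+l)$ and $z^+=(a+k,b)$ in $z-[0,J]^2$ with $\theta_{(a+k,b+l)}(x)\in V$. Put $\omega=5^a2^b$. For some $\xi\in(0,1)$ we then have
\[
\Gamma_{z^-}=x-\omega(\xi+Q\Z),\qquad\Gamma_{z^+}=x+\omega(N-\xi+P\Z).
\]
If $s\in\Gamma_{z^-}\cap(x-\rho,x]$ and $s'\in\Gamma_{z^+}\cap(x,x+\rho]$, then $(s'-s)/\omega$ is one of the numbers in \eqref{grid}. By \eqref{edge}, if one such $s$ lies in $R_{z^-}$, every such $s'$ lies in $R_{z^+}$. Their mass is at least $\rho-|z^+|\geq0.9\rho$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
The conclusion is preserved under multiplication by $5^a2^b$, and finitely many $n$ can be covered by enlarging $C$. So let $n$ be large, non-representable and coprime to $10$. Put $L=\log_5n$.

\emph{The two ends.} For a large integer constant $C_1$ let
\[
z_0=(k+1,b_0),\quad b_0=\lfloor\log_2n\rfloor-C_1,\qquad z_1=(a_1,l+2),\quad a_1=\lfloor L\rfloor-C_1.
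\]
As $5\nmid n$, there is $j\in[l,l+5^{k+1})$ with $2^{b_0}(2^j+5N)\equiv n\pmod{5^{k+1}}$. By \eqref{grid}, the consecutive points
\[
2^{b_0}\bigl(2^j+5(N+Pc')\bigr),\qquad c'=0,\ldots,2W,
\]
of $\Gamma_{z_0}$ lie in $R_{z_0}$. The first and last of them bound an interval $I_0=(x_0,x_0']$ with $m_{z_0}(I_0)=|I_0|$.

As $n$ is odd, there are $e\in\{0,1\}$ and $j'\in(k,k+2^l]$ such that
\[
n-5^{a_1}\bigl(5^{j'}+2e5^k+4(N+Qc)\bigr),\qquad c=0,\ldots,2W,
\]
are consecutive points of $\Gamma_{z_1}$. The expressions in the outer brackets lie in $\A(\infty,l+2)$. If one of these points were in $R_{z_1}$, then $n$ would be representable. So the extreme ones bound an interval $I_1=(x_1',x_1]$ with $m_{z_1}(I_1)=0$.

We fix $C_1$ so that $I_0\subset[0,n/3]$ and $I_1\subset[2n/3,n]$. There is a constant $\alpha>0$ such that $|I_i|=2W|z_i|\geq10\alpha n$ for $i=0,1$.

\emph{Intermediate positions.} Put $\beta=10^{-J}\alpha/2$ and $W^*=\max(W,W(\beta/10))$. Define $z(a)=(a,b(a))$ and $w(a)=(a,b^*(a))$ by taking the largest integer second coordinates for which
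\[
|z(a)|\leq\alpha n/W,\qquad|w(a)|\leq\beta n/W^*.
\]
Lemma~10, applied at $z(a)$, gives $\beta n\leq\rho\leq\alpha n$. The positions $z_0,z_1,z(a),w(a)$, and the positions $z^\pm$ obtained in this way, all have mesh $\asymp n$. We can therefore fix an integer $G\geq2(J+k+C_1+2)$ with two properties. First, $b(a)\geq J$ and $b^*(a)\geq0$ for $G\leq a\leq L-G$. Second, a distance of $G/2$ in the first coordinate suffices in Lemma~9 for these positions, both for $\varepsilon=1/10$ and for $\varepsilon=\beta/10$.

For an integer $A\in[G,L-G]$ put
\[
M_A=\max_{x_0\leq x\leq x_1}\Bigl(m_{w(A)}((x_0,x])-\frac{x-x_0}2\Bigr).
\]
The maximum exists by upper semicontinuity, and $M_A\leq n$. Lemma~9, applied to $I_0$, gives $M_G\geq0.4|I_0|\geq4\alpha n$.

Suppose that $M_A\geq4\alpha n$ and that the maximum is attained at $x$. As in the rising sun lemma of F.~Riesz, maximality gives
\begin{equation}\label{sun}
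m_{w(A)}((x',x])\geq(x-x')/2\qquad(x_0\leq x'\leq x).
\end{equation}
Since $M_A\leq(x-x_0)/2+\alpha n$, we have $x\geq x_0+6\alpha n$. We also have $x\leq x_1-\alpha n$. Otherwise \eqref{sun} would give $m_{w(A)}(I_1)\geq0.45|I_1|$, and Lemma~9 would contradict $m_{z_1}(I_1)=0$.

\emph{Increasing the maximum.} Suppose that there is an integer $a\in[A+G,L-2G]$ with $\|d\theta_{z(a)}(x)\|\geq1/20$. Take the least one, and let $z^\pm,\rho$ be given by Lemma~10. By \eqref{sun} and Lemma~9, $m_{z^-}((x-\rho,x])\geq0.4\rho>0$. Lemma~10, followed by Lemma~9, now gives
\[
m_{w(a+G)}((x,x+\rho])\geq0.8\rho.
\]
Lemma~9 with $\varepsilon=\beta/10$ also gives
\[
m_{w(a+G)}((x_0,x])\geq m_{w(A)}((x_0,x])-0.1\beta n.
\]
As $x+\rho\leq x_1$, it follows that
\[
M_{a+G}\geq M_A+0.3\rho-0.1\beta n\geq M_A+0.2\beta n.
\]

Start with $A=G$, and replace $A$ by $a+G$ for as long as such an $a$ exists. The process stops after at most $5/\beta$ replacements. Consequently all but $O(1)$ integers in $[0,L]$ are covered by $O(1)$ disjoint non-empty integer intervals
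\[
[f_1,f_1'],\ldots,[f_r,f_r']\subset[G,L-G],
\]
listed in increasing order, with the following property. For each interval there is a single $x\in[0,n]$ such that $\|d\theta_{z(a)}(x)\|<1/20$ for all $a$ in that interval. Since $n$ is large, $r\geq1$.

\emph{Recovering $n$.} For $a$ in one of these intervals, there is an integer $u_a$ with
\[
5^a\mid dn-u_a,\qquad2^{b(a)}\mid u_a,\qquad|u_a-dx|<\frac{\alpha n}{20W}.
\]
If $a+1$ is in the same interval, then $u_{a+1}-u_a$ is divisible by $5^a2^{b(a+1)}>\alpha n/(10W)$. Hence $u_{a+1}=u_a$. Let $u^{(i)}=O(n)$ be the common value on $[f_i,f_i']$, and write
\[
dn=u^{(1)}+\sum_{i=1}^{r-1}\bigl(u^{(i+1)}-u^{(i)}\bigr)+\bigl(dn-u^{(r)}\bigr).
\]
The terms on the right are $O(n)$. They are divisible, respectively, by
\[
2^{b(f_1)},\qquad5^{f_i'}2^{b(f_{i+1})},\qquad5^{f_r'}.
\]
These divisors are at most $n$. They are also $\gg n$, because $f_1$, $f_{i+1}-f_i'$ and $L-f_r'$ are bounded. This proves Theorem~3, and with it Theorem~2.
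\end{proof}

\section{Conclusion}

For the bases $2$ and $5$, the exceptions have density zero and their counting function lies between two powers of $\log X$. In particular, all but polylogarithmically many primes up to $X$ are representable. Our argument gives no value for the exponent in the upper bound, since Lemmas~5 and~10 use compactness. We do not know whether $E(X)\asymp(\log X)^3$.

We have not determined the densities for $\{2,7\}$, $\{2,9\}$, $\{3,4\}$ and $\{3,5\}$. For the first three pairs the exceptions have positive lower density, since they include the classes $3\bmod7$, $3\bmod9$ and $2\bmod4$, respectively. In view of \cite{YC}, this leaves $\{3,5\}$ as the only pair for which we cannot say whether almost all integers are representable.

\end{document}
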